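\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Uniqueness for mean curvature flow without singularities]{The uniqueness problem for mean curvature flow without singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean curvature flow of graphs that become infinitely high at the boundary of their moving domain. No law is prescribed for the motion of the domain, and S\'aez and Schn\"urer asked whether the solution is unique. We prove uniqueness, over an arbitrary open set, when the initial function satisfies $|Du_0|\le L(1+u_0^2)$. The domain is then the level set flow of the initial open set, even if its boundary becomes singular or fattens. In general, however, the answer is negative, and the exponent $2$ is optimal. Over every smooth bounded planar domain, and over solid tori in higher dimensions, there are smooth data with $|Du_0|\le Lu_0^{2+\delta}$ that have a continuum of solutions, all with the same moving domain.
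\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the mean curvature flow of graphs that tend to infinity at the boundary of their domain. The problem was introduced by S\'aez and Schn\"urer \cite{SS} under the name \emph{mean curvature flow without singularities}. It reads
\begin{equation}\label{mcf}
u_t=\tr\big(A(Du)D^2u\big)\quad\text{in $\D\cap\{t>0\}$},\qquad A(p)=I-\frac{p\otimes p}{1+|p|^2},
\end{equation}
where the space-time domain $\D$ is part of the unknown. We are given a nonempty open set $\Omega\subset\R^n$ and an initial function with the following property.
\begin{enumerate}
\item[(U1)] (Properness) $u_0:\Omega\to\R$ is locally Lipschitz, and $\{u_0\le\Lambda\}$ is compact for every $\Lambda\in\R$.
\end{enumerate}
A \emph{solution} is a pair $(\D,u)$ in which $\D\subset\R^n\times[0,\infty)$ is relatively open, with time slices $\D_t$ and $\D_0=\Omega$. The function $u\in C(\D)$ is smooth for $t>0$, satisfies \eqref{mcf} and $u(\cdot,0)=u_0$, and the sets $\{u\le\Lambda,\ t\le T\}$ are compact for all $\Lambda$ and $T$.

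It is proved in \cite{SS} that a solution exists. Its graph stays smooth while $\partial\D_t$ passes through singularities. Uniqueness is one of the open problems raised there, together with the question of how fattening of the graph is related to fattening of $\partial\Omega$. The closest result is due to Daskalopoulos and S\'aez \cite{DS}. They assume that $\partial\Omega$ evolves smoothly, and they prove uniqueness among solutions whose second fundamental form satisfies $\sqrt{1+|Du|^2}\,h^i_j\ge-c\,\delta^i_j$ at all times. For $\Omega=\R^n$, other sufficient conditions can be found in \cite{BBBL,BChL,BCaL,LS}.

Our approach comes from the work of Liu and Zhanpeisov \cite{LZ} on equations whose ellipticity degenerates at the boundary. They observed that such an equation creates its own boundary condition, and detected this condition by doubling the variables as in state constraint problems \cite{So}. They also used logarithmic terms to keep the doubled maximum inside the domain, which gives a two-point estimate in the style of \cite{IL} without any boundary data. Our problem is of this type, with a free boundary. Indeed, $w=1/u$ satisfies
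\[
w_t=\Delta w-\frac{D^2w\,Dw\cdot Dw+2w^3|Dw|^2}{w^4+|Dw|^2},
\]
and at $w=0$ this degenerates to the level set equation
\begin{equation}\label{lse}
\phi_t=\Delta\phi-\frac{D^2\phi\,D\phi\cdot D\phi}{|D\phi|^2}.
\end{equation}
Let $\phi$ be the viscosity solution of \eqref{lse} whose initial value is continuous, nonnegative, positive exactly in $\Omega$, and tends to zero at infinity. The sets
\[
U_t=\{\phi(\cdot,t)>0\}
\]
depend only on $\Omega$, and we call them the \emph{level set flow of the open set $\Omega$}. The implicit boundary condition to be expected is $\D_t=U_t$. We obtain it, together with uniqueness, under the following assumption.
\begin{enumerate}
\item[(U2)] (Growth of the gradient) There is $L>0$ such that $|Du_0|\le L(1+u_0^2)$ almost everywhere in $\Omega$.
\end{enumerate}

\begin{thm}[Uniqueness]\label{thm1}
Let $\Omega\subset\R^n$ be open, and assume (U1) and (U2). Then there is exactly one solution $(\D,u)$ with initial value $u_0$. Moreover, $\D_t=U_t$ for all $t\ge0$.
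\end{thm}

When $u_0\ge1$, condition (U2) says that $1/u_0$, extended by zero, is Lipschitz. It may look like an artifact of the method, since for a round ball, say, there is no doubt about how the boundary moves. Our second result shows that it cannot be dropped, and that its exponent cannot be raised. We use the following assumption on the domain.
\begin{enumerate}
\item[(A)] $\Omega$ is bounded and smooth, and there is a smooth map $\theta:\partial\Omega\to\R/2\pi\mathbb Z$ without critical points.
\end{enumerate}
Every smooth bounded planar domain satisfies (A). So does a tubular neighborhood of a circle in $\R^n$ for any $n\ge3$.

\begin{thm}[Nonuniqueness]\label{thm2}
Let $n\ge2$, let $\Omega\subset\R^n$ satisfy (A), and let $0<\delta<1$. Then there is $u_0\in C^\infty(\Omega)$ satisfying (U1), $u_0\ge1$ and
\[
|Du_0|\le Lu_0^{2+\delta}\quad\text{in $\Omega$}
\]
for some $L>0$, which has a continuum of distinct solutions with $\D_t=U_t$ for all $t\ge0$. Two of these solutions differ at every sufficiently small time $t>0$.
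\end{thm}

Let us describe the mechanism behind Theorem \ref{thm2}. The graph of $u_0$ contains a thin ridge between two trenches, and all three spiral toward $\partial\Omega$. A front that removes a ridge of width $g$, or fills a trench of width $g$, travels with speed of order $1/g$. Since the spiral has finite area, either front can arrive from infinite height in an arbitrarily short time. If the ridge is removed first, the trenches lose a wall and do not close. If the trenches are filled first, the ridge is joined to a thick wall and survives. We use barriers to realize both outcomes.

That thin ends of finite area can cause nonuniqueness for noncompact flows goes back to Ilmanen \cite{Il}; see \cite{Pe,BBF} for related phenomena. The first order example at the end of \cite{LZ} likewise loses uniqueness once the boundary can be reached in finite time. In our example all sublevel sets of $u_0$ are compact, so that the ambiguity has to descend from $u=\infty$.

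We close the introduction with two comments on the relation to earlier work.

(1) Theorem \ref{thm1} involves only the initial function. It requires no curvature bound on the solutions and no regularity of $\partial\Omega$ or of its evolution. It does not contain the theorem of \cite{DS}, which allows faster growth of the gradient. Theorem \ref{thm2} shows that the curvature hypothesis in \cite{DS} cannot simply be removed.

(2) The sets $\D_t$ are identified with the level set flow in \cite{SS} under a nonfattening assumption, and they are shown to form a weak flow in \cite{Ma}. Theorem \ref{thm1} tells which weak flow is selected when there is fattening. Conversely, the graph may fatten while $\partial\D_t$ is a shrinking circle; see Example \ref{ex disc}.

\section{The implicit boundary condition}

Write $\la p\ra=\sqrt{1+|p|^2}$. Our logarithmic penalization is $\gamma(\xi)=-\log(1-|\xi|^2)$ for $|\xi|<1$. A direct computation gives
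\begin{equation}\label{gamma}
0\le D^2\gamma=(1+\la D\gamma\ra)I+D\gamma\otimes D\gamma\le2\la D\gamma\ra^2I.
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(K1)] If $f\in C^\infty(\R^n)$ is constant outside a compact set, then \eqref{mcf} has a bounded smooth solution in $\R^n\times[0,\infty)$ with bounded derivatives and initial value $f$ \cite{EH1}. We call such solutions \emph{regular}. They obey the comparison principle.
\item[(K2)] Let $u$ solve \eqref{mcf} and be smooth for $s\le t\le s+T$, with graph closed in $\R^{n+1}\times[s,s+T]$. Put $R_T=\sqrt{1+2nT}$. Then \cite[Theorem 2.1]{EH2} gives, for these $t$,
\begin{equation}\label{grad}
\la Du(x,t)\ra\le R_T^2\sup\{\la Du(y,s)\ra:\ u(y,s)\le u(x,t)+R_T\}.
\end{equation}
Local gradient bounds imply interior bounds on all higher derivatives \cite[Section 3]{EH2}.
\item[(K3)] For bounded uniformly continuous initial values, \eqref{lse} has a unique bounded uniformly continuous viscosity solution $\phi$. Comparison holds, and continuous functions of $\phi$ are again solutions. The indicator function of $K=\{\phi\ge a\}$ is a subsolution \cite{ES,CGG,BSS,Gi}. In particular, suppose that a smooth $\psi$ has a local minimum relative to $K\cap\{t\le T\}$ at a point with $t>0$. Then
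\begin{equation}\label{test}
\psi_t\le\Delta\psi-D^2\psi\,e\cdot e
\end{equation}
at that point for a unit vector $e$, which is parallel to $D\psi$ if $D\psi\ne0$.
\end{enumerate}
It follows from (K3) that $U_t$ has the semigroup property. For the function $\phi$ defining $U_t$, it also follows that $\{\phi\ge a,\ t\le T\}$ is compact when $a>0$.

\begin{lem}[Doubling against a level set flow]\label{lem doubling}
Let $K$ be as in (K3). Let $v$ be continuous in a relatively open set $\D\subset\R^n\times[0,\infty)$ and a smooth solution of \eqref{mcf} for $t>0$. For $\vep,T>0$, consider
\[
F(x,y,t)=v(x,t)-\vep\gamma\Big(\frac{x-y}{\vep}\Big)-\frac{3t}{\vep}
\]
on the set where $(x,t)\in\D$, $(y,t)\in K$, $|x-y|<\vep$ and $t\le T$. Then $F$ has no maximum point with $t>0$.
\end{lem}

\begin{proof}
Suppose that $(x_0,y_0,t_0)$ is such a point, and let $p=Dv(x_0,t_0)$. Varying $x$ alone, we get $p=D\gamma$ and, by \eqref{gamma}, $D^2v\le2\la p\ra^2I/\vep$.

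Next we move $x$ and $y$ together. The function $\psi(y,t)=3t/\vep-v(y+x_0-y_0,t)$ has a local minimum relative to $K\cap\{t\le T\}$ at $(y_0,t_0)$. Hence \eqref{test} and \eqref{mcf} yield
\[
\frac3\vep\le v_t-\Delta v+D^2v\,e\cdot e=\frac{D^2v\,e\cdot e}{\la p\ra^2}\le\frac2\vep,
\]
a contradiction.
\end{proof}

Let $v$ be a regular solution and $h>0$. We apply the lemma to $\pm v(\cdot,t+\cdot)$ with $\vep=\sqrt h$, $T=h$ and the shrinking ball $K=\{(y,s):|y-x|^2+2(n-1)s\le2nh\}$. This gives
\begin{equation}\label{osc}
\min_Bv(\cdot,t)-3\sqrt h\le v(x,t+h)\le\max_Bv(\cdot,t)+3\sqrt h,
\end{equation}
where $B$ is the closed ball with center $x$ and radius $(\sqrt{2n}+1)\sqrt h$.

Set $u_0=\infty$ outside $\Omega$. We call a sequence of functions $f_k$ as in (K1) \emph{admissible} if, for every $\Lambda$,
\[
\min\{f_k,\Lambda\}\to\min\{u_0,\Lambda\}\ \text{ uniformly},\qquad\limsup_{k\to\infty}\sup_{\{f_k\le\Lambda\}}|Df_k|<\infty.
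\]
One such sequence is obtained by mollifying $\min\{u_0,k\}$ at a sufficiently small scale. The next lemma is essentially the existence proof of \cite{SS}.

\begin{lem}[Limit solutions]\label{lem limit}
Assume (U1), and let $u_k$ be the regular solutions with admissible initial values $f_k$. Along a subsequence, $u_k$ converges pointwise to a function $u$ with values in $(-\infty,\infty]$, and $(\{u<\infty\},u)$ is a solution with initial value $u_0$.
\end{lem}

\begin{proof}
Fix $\Lambda$ and $T$, and let $k$ be large. The $u_k$ are uniformly bounded below. By \eqref{grad}, the functions $\min\{u_k,\Lambda+1\}$ are uniformly Lipschitz in $x$ for $t\le T$. By \eqref{osc}, the functions $\min\{u_k,\Lambda\}$ are then uniformly $\frac12$-H\"older in $t$.

A diagonal argument yields $u$ such that $\min\{u_k,\Lambda\}\to\min\{u,\Lambda\}$ locally uniformly for every $\Lambda$. Thus $\{u<\infty\}$ is relatively open and $u(\cdot,0)=u_0$. The set $\{u\le\Lambda,\ t\le T\}$ is closed, and it is bounded by (U1) and the first inequality in \eqref{osc}. Finally, the convergence is smooth in $\{u<\infty,\ t>0\}$ by (K2).
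\end{proof}

We refer to the solutions obtained in this way as \emph{limit solutions}.

\begin{prop}[Implicit boundary condition]\label{prop domain}
Assume (U1), and let $(\D,u)$ be a solution.
\begin{enumerate}
\item[1)] If it is a limit solution, then $U_t\subset\D_t$ for all $t\ge0$.
\item[2)] Let $I(\vep)=\inf\{u_0(x):x\in\Omega,\ \operatorname{dist}(x,\R^n\setminus\Omega)<\vep\}$, with $\inf\emptyset=\infty$. Then $\D_t\subset U_t$ whenever $3t<\liminf_{\vep\to0}\vep I(\vep)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ be the function defining $U_t$.

1) Let $a=\phi(x,t)>0$. Choose $\vep$ so small that the closed $\vep$-neighborhood $K'$ of $\{\phi(\cdot,0)\ge a\}$ lies in $\Omega$. In Lemma \ref{lem doubling} take $v=u_k$, $K=\{\phi\ge a\}$ and $T=t$. The maximum of $F$ is attained, so that $u_k(x,t)\le\max_{K'}f_k+3t/\vep$. The right side is bounded as $k\to\infty$, and hence $x\in\D_t$.

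2) Suppose that $x\in\D_t\setminus U_t$. We take $v=-u$, $K=\{-\phi\ge0\}$ and $T=t$. The maximum of $F$ is attained because $u$ has compact sublevel sets, and it is attained at time zero. Therefore $u(x,t)\ge I(\vep)-3t/\vep$. The right side tends to infinity as $\vep\to0$, a contradiction.
\end{proof}

\section{Uniqueness}

We first record a minimum principle.

\begin{lem}\label{lem min}
Let $(\D,u)$ be a solution and $T>0$. Then $u\ge\min u_0$, and every connected component of $\D\cap\{t\le T\}$ meets $\{t=0\}$.
\end{lem}

\begin{proof}
For $\mu>0$, the function $u+\mu t$ attains a minimum on each component. At a minimum point with $t>0$ we would have $u_t\le-\mu$ and $D^2u\ge0$, contrary to \eqref{mcf}. Both claims follow, the first by letting $\mu\to0$.
\end{proof}

The main step is the next estimate. No boundary information enters its proof, and the two domains are not assumed to be related.

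\begin{prop}[Two-point estimate]\label{prop two}
Assume (U1) and $u_0\ge1$. Suppose that $1/u_0$, extended by zero, is $\ell$-Lipschitz in $\R^n$ with $\ell\ge1$. Let $(\D^1,u_1)$ and $(\D^2,u_2)$ be solutions with initial value $u_0$, and let $0<\vep\le1/(4\ell)$. Then
\begin{equation}\label{two}
\frac{u_2(y,t)}{1+4\ell\vep\,u_2(y,t)}\le u_1(x,t)+\vep\gamma\Big(\frac{y-x}{\vep}\Big)
\end{equation}
whenever $(x,t)\in\D^1$, $(y,t)\in\D^2$, $|x-y|<\vep$ and $t\le t_1:=1/(200\ell)$.
\end{prop}

\begin{proof}
Let $\lambda(t)=2\ell\vep(1+200\ell t)$, so that $2\ell\vep\le\lambda\le4\ell\vep\le1$ on $[0,t_1]$. For $0<\kappa\le\ell\vep$ and $z\ge1$, put
\[
Q=\frac{z}{1+\lambda(t)z}\ge\frac12,\qquad\Theta(z,t)=Q-\kappa z.
\]
Since $\Theta_z=(1-\lambda Q)^2-\kappa$ and $\kappa\le\lambda Q\le1$, we have
\begin{equation}\label{theta}
\Theta_t=-\lambda'Q^2,\qquad0\le1-|\Theta_z|\le3\lambda Q,\qquad|\Theta_{zz}|\le2\lambda.
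\end{equation}
By Lemma \ref{lem min}, $u_1,u_2\ge1$. It suffices to show that
\[
F(x,y,t)=\Theta(u_2(y,t),t)-u_1(x,t)-\vep\gamma\Big(\frac{y-x}{\vep}\Big)
\]
is negative at all points described in the statement, since we may then let $\kappa\to0$.

At $t=0$ we have $1/u_0(x)<1/u_0(y)+\lambda(0)$, and so $F<0$. On $\{F\ge0\}$, each of $u_1$, $\kappa u_2$ and $\vep\gamma$ is at most $1/\lambda(0)$. This set is therefore compact. If it is nonempty, we take a point of it with least time. There $F=0$, $F_t\ge0$, and $F$ has a maximum in $(x,y)$.

Let $p_i=Du_i$ at this point. The first order conditions read $p_1=D\gamma=\Theta_zp_2$. Hence both $p_i$ are multiples of one unit vector $e$, and
\[
\sigma_i:=A(p_i)^{1/2}=I-\big(1-\la p_i\ra^{-1}\big)e\otimes e,\qquad|\Theta_z|\la p_2\ra\le\la p_1\ra\le\la p_2\ra.
\]
We add the second derivatives of $F$ in the directions $(\sigma_1e_j,\sigma_2e_j)$, where $e_1,\dots,e_n$ is the standard basis. Using \eqref{mcf} and \eqref{gamma}, we obtain
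\begin{align*}
\Theta_z\partial_tu_2+\Theta_{zz}A(p_2)p_2\cdot p_2-\partial_tu_1
&\le\frac1\vep\Big(\frac1{\la p_1\ra}-\frac1{\la p_2\ra}\Big)^2D^2\gamma\,e\cdot e\\
&\le\frac2\vep\Big(1-\frac{\la p_1\ra}{\la p_2\ra}\Big)^2\le\frac2\vep\big(1-|\Theta_z|\big)^2.
\end{align*}
Note that the sign of $\Theta_z$ plays no role here. Now $F_t\ge0$ means that $-\Theta_t\le\Theta_z\partial_tu_2-\partial_tu_1$. Since $0\le A(p_2)p_2\cdot p_2\le1$, it follows from \eqref{theta} and $Q\ge1/2$ that
\[
400\ell^2\vep\,Q^2=\lambda'Q^2\le2\lambda+\frac{18\lambda^2Q^2}{\vep}\le\Big(8\lambda+\frac{18\lambda^2}{\vep}\Big)Q^2\le320\ell^2\vep\,Q^2,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is given by Lemma \ref{lem limit}. After adding a constant, we may assume that $u_0\ge1$. By (U1) and (U2), Proposition \ref{prop two} then applies with some $\ell\ge1$.

\emph{Step 1: short times.} Taking $x=y$ and $\vep\to0$ in \eqref{two}, and exchanging the two solutions, we see that $u_1=u_2$ in $W=\D^1\cap\D^2\cap\{t\le t_1\}$. The set $W$ is relatively open in $\D^1\cap\{t\le t_1\}$. It is also relatively closed, because $u_2$ has compact sublevel sets. As $W$ contains $\Omega\times\{0\}$, Lemma \ref{lem min} shows that $W=\D^1\cap\{t\le t_1\}$. The same is true for $\D^2$. Thus the two solutions coincide up to time $t_1$.

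\emph{Step 2: the hypothesis persists.} Let $u$ be any solution. We use \eqref{two} with $u_1=u_2=u$ and $|y-x|=\vep/2$, and expand to first order in $\vep$. This gives
\[
|Du|\le8\ell u^2+2\log\tfrac43\le9\ell u^2\quad\text{for $0<t\le t_1$.}
\]
Fix $T>t_1$. By \eqref{grad} with $s=t_1$, we get $|Du|\le\ell'u^2$ for $0<t\le T$, where $\ell'=10\ell R_T^2(1+R_T)^2$. Hence $1/u(\cdot,t)$, extended by zero, is $\ell'$-Lipschitz for all $t\le T$. We can therefore repeat Step 1 on successive intervals of length $1/(200\ell')$, which proves uniqueness. If a domain becomes empty, it stays empty by Lemma \ref{lem min}.

\emph{Step 3: the domain.} The unique solution is a limit solution, so $U_t\subset\D_t$ by Proposition \ref{prop domain}. Suppose that $\D_s=U_s$ for some $s\le T$. By Step 2, the function $I$ associated with $u(\cdot,s)$ satisfies $I(\vep)\ge1/(\ell'\vep)$. Proposition \ref{prop domain} and the semigroup property give $\D_t\subset U_t$ for $s\le t<s+1/(3\ell')$. Iteration completes the proof.
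\end{proof}

\section{Nonuniqueness}

Throughout this section we assume (A) and fix $0<\delta<1$.

\subsection{Spiral coordinates}
Denote points of $\R^{n+1}$ by $(x,z)$. At a point of the graph of a regular solution $u$, let $\nu$ be the unit normal and $\Pi=I-\nu\otimes\nu$. For a function $f(x,z,t)$ we write $Df$ for its gradient in $(x,z)$, and
\[
\nabla f=\Pi Df,\qquad\cL f=f_t-\tr(\Pi D^2f).
\]
Then $\cL z=0$ and $\cL g(f)=g'(f)\cL f-g''(f)|\nabla f|^2$. Moreover, by \eqref{mcf}, the function $P(x,t)=f(x,u(x,t),t)$ satisfies $P_t-\tr(A(Du)D^2P)=\cL f$.

\begin{lem}[First contact]\label{lem touch}
Let $O\subset\R^{n+1}\times[0,t_0]$ be relatively open and $\Psi\in C(O)$. Let $Z$ be the set of points of $O$ that lie on the graph of $u$ and satisfy $\Psi\ge0$. Assume that $Z$ is compact and does not meet $\{t=0\}$. Assume also that, at each point of $Z$ where $\Psi=0$, the function $\Psi$ is $C^2$ nearby and $\cL\Psi<0$. Then $Z$ is empty.
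\end{lem}

\begin{proof}
At a point of $Z$ with least time, the function $P$ corresponding to $\Psi$ satisfies $P=0$, $P_t\ge0$ and $D^2P\le0$. Hence $\cL\Psi\ge0$ there, a contradiction.
\end{proof}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Extend $\theta$ to a collar $\{|d|\le2\rho_0\}$, with $\rho_0$ small, so that it is constant on normal lines. The parallel hypersurfaces of $\partial\Omega$ evolve smoothly by mean curvature on a common short time interval, and depend smoothly on their initial distance. By the inverse function theorem, they are the level sets of a smooth solution $\rho(x,t)$ of \eqref{lse} in the collar, with $\rho(\cdot,0)=d$. We take $t_0\le1$ so small that, for $t\le t_0$, we have $|\rho-d|\le\rho_0/2$, the function $\rho$ is strictly monotone on normal lines, and $D\rho$ and $D\theta$ are linearly independent.

Put
\[
S(r)=\frac{r^{-\delta}}{\delta},\qquad G(r)=r^{1+\delta}=-\frac1{S'(r)}.
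\]
In the region $0<\rho<\rho_0$ we define
\[
Y=S^{-1}(\rho),\qquad\eta\equiv Y-\theta\pmod{2\pi}\ \text{ with }\ \eta\in(-\pi,\pi],\qquad r=Y-\eta.
\]
The set $\{|\eta|<\pi\}$ is a spiral strip, with transversal coordinate $\eta$ and longitudinal coordinate $r$. Both are smooth there, and $r-\theta$ is locally constant. From now on, $G$ without an argument means $G(r)$.

\begin{lem}\label{lem coord}
There is $C_0\ge1$ such that the following hold for $|\eta|<\pi$, all large $r$ and every unit vector $\nu$:
\begin{gather}
|Dr|+|\cL r|\le C_0,\qquad|D\eta|\le C_0G,\label{c1}\\
\cL(\eta-a)^2\le C_0-|\nabla\eta|^2\quad\text{for $|a|\le\pi$},\label{c2}\\
|\nabla\eta|^2+G^2|a\nabla r+b\nabla z|^2\ge G^2/C_0\quad\text{for $a^2+b^2=1$}.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
We have $r_t=0$, $Dr=D\theta$ and $D\eta=-G(Y)D\rho-D\theta$, with $|Y-r|\le\pi$. This gives \eqref{c1}.

Let $\mathbf n=D\rho/|D\rho|$. By \eqref{lse}, $\cL\rho=D^2\rho\,\nu\cdot\nu-D^2\rho\,\mathbf n\cdot\mathbf n$. Since $\min_\pm|\nu\pm\mathbf n|\le\sqrt2\,|\Pi\mathbf n|$, we get $|\cL\rho|\le C|\nabla\rho|$. Next,
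\[
\cL Y=-G(Y)\cL\rho-(1+\delta)|\nabla Y|^2/Y,\qquad\nabla Y=-G(Y)\nabla\rho=\nabla\eta+\nabla r.
\]
Hence $|\cL\eta|\le C(1+|\nabla\eta|+|\nabla\eta|^2/r)$. Inserting this into $\cL(\eta-a)^2=2(\eta-a)\cL\eta-2|\nabla\eta|^2$, we obtain \eqref{c2}.

For large $r$, the vectors $V_1=D\eta/G$ and $V_2=aDr+bDz$ have Gram matrix at least $cI$, with a uniform $c>0$. Some combination $s_1V_1+s_2V_2$ with $s_1^2+s_2^2=1$ is orthogonal to $\nu$. Thus $c\le|s_1\Pi V_1+s_2\Pi V_2|^2\le|\Pi V_1|^2+|\Pi V_2|^2$, which proves \eqref{c3}.
\end{proof}

\subsection{The initial value and the form of the barriers}
Fix a smooth nondecreasing function $\chi$ with $\chi(s)=s$ for $s\le1/4$ and $\chi(s)=1/2$ for $s\ge1$. We choose constants in the following order:
\begin{gather*}
C_1=4\big(1+10^4C_0^2\max|\chi''|\big),\quad N=C_1+(C_0+2)^2,\quad\kappa=\frac1{96C_0N},\quad V=\frac{8N}{\kappa},\\
m_0=2^{1+1/\delta},\quad\vep=\frac1{10^4C_0m_0V},\quad m=\Big(\frac3\vep\Big)^{1+1/\delta},\quad M=2m,\quad B=1+\frac{16C_0}{\vep^2}.
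\end{gather*}
In particular, $\vep\le\kappa/8$ and $3/\vep\ge4m_0$. The constants in the symbol $O(\cdot)$ may depend on these numbers, but not on $u$ or on parameters introduced later. We next fix $R$ so large that the finitely many asymptotic inequalities below hold for $r\ge R$. Last, we decrease $t_0$ as needed, and in particular so that $Bt_0\le\vep^2/\kappa^2$.

Let $\vartheta:\R\to[1,M]$ be smooth and $2\pi$-periodic, with
\[
\vartheta(\eta)=M\ \text{ if $|\eta|\le\vep$ or $2\kappa\le|\eta|\le\pi$},\qquad\vartheta(\eta)=1\ \text{ if $2\vep\le|\eta|\le\kappa$}.
\]
These ranges are the ridge, the wall and the two trenches. Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. With $Y$ evaluated at $t=0$, we set
\begin{equation}\label{data}
u_0=MR+\omega(Y/R)\,Y\vartheta(Y-\theta)\quad\text{for $0<d<\rho_0$},
\end{equation}
and $u_0=MR$ in the rest of $\Omega$. This function is smooth. Near $\partial\Omega$ it satisfies $u_0\ge Y=(\delta d)^{-1/\delta}$ and $|Du_0|\le CYG(Y)\le Cu_0^{2+\delta}$. Thus $u_0$ has the regularity and growth required in Theorem \ref{thm2}.

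For $b\ge k\ge MR$, let $u_{k,b}$ be the regular solution with initial value
\[
f_{k,b}=(1-\omega_k)u_0+\omega_kb.
\]
Here $\omega_k=\omega(Y/(2k))$ for $0<d<\rho_0$, $\omega_k=0$ in the rest of $\Omega$, and $\omega_k=1$ outside $\Omega$. We have $u_{k,b}\ge MR$ and $\min\{f_{k,b},k\}=\min\{u_0,k\}$. Hence every sequence $f_{k,b_k}$ with $b_k\ge k$ is admissible.

We shall compare these solutions at the following points. For $0<t\le t_0$, let $\xi(t)=S^{-1}(Vt)$, and choose $x_t$ with $\rho(x_t,t)=Vt$ and $\theta(x_t)\equiv\xi(t)$. Then $\eta=0$ and $r=\xi(t)$ at $(x_t,t)$. Note that $\xi'=-VG(\xi)$ and that $\xi(t)\ge\xi(t_0)$ is large.

Two of our three barriers have the form
\begin{equation}\label{barrier}
\Psi=\chi(\varphi)-e^{\alpha_1}-e^{\alpha_2}.
\end{equation}
The function $\varphi$ describes a set in the $x$-variables, and the exponentials cut off the cylinder over this set along moving fronts. Wherever $\Psi\ge0$, we have $\varphi>0$ and $\alpha_1,\alpha_2<0$.

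\begin{lem}[Cutting off a cylinder]\label{lem cut}
Let $1\le\bar\mu\le1/\vep$. Consider a point of the graph with $|\eta|<\pi$, $r\ge R$ and $z\ge1$ at which \eqref{barrier} vanishes. Assume the following at this point.
\begin{enumerate}
\item[(i)] Either $\varphi$ is continuous and $\varphi>1$, or $\varphi$ is $C^2$ nearby with $\cL\varphi\le-1$ and $|\nabla\varphi|\le100C_0\bar\mu G$.
\item[(ii)] Each $\alpha_i$ has the form
\[
\alpha=\mu G^2\big(N\mu(t+\tau)+\sigma S(r)+\sigma'S(z/m')-h\big),
\]
with constants $1\le\mu\le1/\vep$, $\sigma=\pm1$, $\sigma'\in\{0,\pm1\}$, $m'\in\{2,m\}$ and $\tau,h\in[0,1]$. Moreover, either $\alpha<-r$, or else $\mu\ge\bar\mu$ and $|\sigma'|G(r)\le m'G(z/m')$.
\end{enumerate}
Then $\cL\Psi\le-1/2$ at this point.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{cut1}
\cL\chi(\varphi)\le C_1\bar\mu^2G^2\chi(\varphi)-1.
\end{equation}
If $0<\varphi<1/4$, the left side is $\cL\varphi\le-1$. Otherwise $\chi(\varphi)\ge1/4$, and the left side is at most $10^4C_0^2\bar\mu^2G^2\max|\chi''|$. The claim follows from the choice of $C_1$.

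We next show that each $\alpha=\alpha_i$ satisfies
\begin{equation}\label{cut2}
\cL e^\alpha\ge C_1\bar\mu^2G^2e^\alpha-\tfrac14.
\end{equation}
Regard $\alpha$ as a function of $(r,z,t)$. Its derivatives up to second order are $O(G^2)$. If $\alpha<-r$, then both $\cL e^\alpha$ and $G^2e^\alpha$ are $O(G^4e^{-r})$, and \eqref{cut2} holds. If $-r\le\alpha<0$, then
\[
\alpha_t=N\mu^2G^2,\qquad\alpha_r=-\sigma\mu G+\frac{2(1+\delta)\alpha}{r}=-\sigma\mu G+O(1),\qquad|\alpha_z|=\frac{|\sigma'|\mu G^2}{m'G(z/m')}\le\mu G,
\]
and the second derivatives in $(r,z)$ are $O(G)$. By \eqref{c1},
\[
e^{-\alpha}\cL e^\alpha=\cL\alpha-|\nabla\alpha|^2\ge\big(N-(C_0+1)^2\big)\mu^2G^2-O(G)\ge C_1\mu^2G^2.
\]
This proves \eqref{cut2}. Since $\chi(\varphi)=e^{\alpha_1}+e^{\alpha_2}$, the lemma follows from \eqref{cut1} and \eqref{cut2}.
\end{proof}

\subsection{Removing the ridge}

\begin{prop}\label{prop low}
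For all $k\ge MR$ and $0<t\le t_0$, we have $u_{k,k}(x_t,t)\le3m_0\xi(t)$.
\end{prop}

\begin{proof}
Write $u=u_{k,k}$. This function is bounded, and $u(\cdot,0)\le u_0$ in $\Omega$.

\emph{Step 1: the trenches stay open.} We claim that
\begin{equation}\label{open}
u<m_0r\quad\text{wherever}\quad3\vep\le|\eta|\le4\vep,\quad\tfrac12\xi(t)\le r\le\tfrac32\xi(t),\quad0<t\le t_0.
\end{equation}
Let $R_1=2MR$. On $O=\{2\vep<|\eta|<\kappa,\ r>R\}$ we use \eqref{barrier} with
\begin{gather*}
\varphi=16\kappa^{-2}\min\{|\eta|-2\vep,\ \kappa-|\eta|\}^2-Bt,\\
\alpha_1=\frac{G^2}{\kappa}\Big(\frac{Nt}{\kappa}-S(r)+S(z/2)\Big),\qquad\alpha_2=\frac{G^2}{\kappa}\Big(\frac{Nt}{\kappa}+S(r)-S(R_1)\Big).
\end{gather*}
On the set $Z$ of Lemma \ref{lem touch} we have $\varphi>0$ and $R_1<r<z/2\le\sup u/2$. It follows that $Z$ is compact. It does not meet $\{t=0\}$, because $u_0=MR+Y\le2r$ in the trenches for $r\ge R_1$.

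We verify the hypotheses of Lemma \ref{lem cut} with $\bar\mu=1/\kappa$. Where the two entries of the minimum agree, they are at least $3\kappa/8$, and so $\varphi>1$. Elsewhere \eqref{c1} and \eqref{c2} give $\cL\varphi\le16C_0\kappa^{-2}-B\le-1$ and $|\nabla\varphi|\le16C_0G/\kappa$. Condition (ii) holds since $z/2>r$. Hence $Z$ is empty, that is, $\Psi<0$ on the graph.

Now consider a point as in \eqref{open}, and a height $z\ge m_0r$. There $\varphi\ge15\vep^2/\kappa^2$. We also have
\[
\frac{Nt}{\kappa}=\frac{S(\xi)}8\le\frac{S(r)}4,\qquad S(z/2)\le\frac{S(r)}2,\qquad S(R_1)\ge\frac32S(r),
\]
the last for small $t_0$. Thus $\alpha_1,\alpha_2\le-G^2S(r)/(4\kappa)$. Since $G^2S(r)\to\infty$ as $r\to\infty$, we get $\Psi>0$ if $t_0$ is small. Such a point is not on the graph, which proves \eqref{open}.

\emph{Step 2: a hole travels down the ridge.} For $t>0$ and $\xi=\xi(t)$, let
\[
\beta=\frac{4G(\xi)}{\vep}\Big(\frac\xi2-\sqrt{(r-\xi)^2+(z-3m_0\xi)^2}\Big),\qquad\Psi=\beta^2+\frac{\eta^2}{\vep^2}-10,
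\]
and let $O=\{0<t\le t_0,\ |\eta|<4\vep,\ \beta>0\}$. Where $\beta\ge0$, we have
\[
\xi/2\le r\le3\xi/2,\qquad z\ge m_0r,\qquad G/4\le G(\xi)\le4G.
\]
By \eqref{open}, a point of the graph with $\beta\ge0$ and $|\eta|\le4\vep$ has $|\eta|<3\vep$. Hence $|\eta|<3\vep$ and $\beta>1$ on $Z$. Since $u$ is bounded and $\xi(t)\to\infty$ as $t\to0$, the set $Z$ stays away from $t=0$. It is therefore compact.

At a zero of $\Psi$ in $O$ we have $\beta<4$, so the square root is at least $\xi/4$ and $\beta$ is smooth. Differentiating, we find $|\partial_\xi\beta|\le20m_0G(\xi)/\vep$. Consequently,
\[
|\beta_t|\le\frac{320m_0VG^2}{\vep}\le\frac{G^2}{24C_0\vep^2},\qquad\cL\beta=\beta_t+O(G).
\]
Moreover, $\nabla\beta=4\vep^{-1}G(\xi)(a\nabla r+b\nabla z)$ for some $a,b$ with $a^2+b^2=1$. By \eqref{c2} and \eqref{c3},
\[
\cL\Psi\le8|\cL\beta|-2|\nabla\beta|^2+\frac{C_0-|\nabla\eta|^2}{\vep^2}\le\frac{G^2}{3C_0\vep^2}+O(G)-\frac{G^2}{C_0\vep^2}<0.
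\]
Lemma \ref{lem touch} shows that $Z$ is empty.

Finally, fix $t$ and move from $x_t$ along the normal line until $\eta=3\vep$. On this segment $r=\xi(t)$. The points above it at height $3m_0\xi(t)$ belong to $O$ and satisfy $\Psi>0$, so none of them lies on the graph. At the far end of the segment the graph is below this height, by \eqref{open}. By continuity, it is also below this height at $x_t$.
\end{proof}

\subsection{Preserving the ridge}

\begin{prop}\label{prop high}
Let $k\ge MR$, $b_k=4^{1+1/\delta}Mk$ and $\tau=S(3k)/(4N)$. If $\tau\le t\le t_0$, then $u_{k,b_k}(x_t,t)\ge4m_0\xi(t)$.
\end{prop}

\begin{proof}
Write $u=u_{k,b_k}$ and $s=t+\tau$. On $O=\{|\eta|<3,\ r>R\}$ we use \eqref{barrier} with $\varphi=\min\{\varphi_1,\varphi_2\}$, where
\begin{gather*}
\varphi_1=\frac{\kappa^2\beta_+^3+(|\eta|-2\kappa)^2-(2\kappa-\vep)^2}{\kappa\vep}-Bt,\qquad\beta=\frac{G^2}{\kappa}\big(4Ns-S(r)\big),\\
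\varphi_2=(3-|\eta|)^2-Bt,\\
\alpha_1=\frac{G^2}{\vep}\Big(\frac{Ns}{\vep}+S(r)-S(z/m)\Big),\qquad\alpha_2=G^2\big(Ns-S(r)\big).
\end{gather*}
The set $\{\varphi_1\le0\}$ consists of two fingers that cover the trenches and retract along the spiral. The functions $\alpha_1$ and $\alpha_2$ cut off the barrier at the top and at the rear.

\emph{Step 1: the function $\varphi$.} Since $Bt\le1$, the inequality $\varphi_1\le1$ implies $\kappa^2\beta_+^3+(|\eta|-2\kappa)^2<4\kappa^2$. Hence
\begin{equation}\label{layer}
\beta<2\quad\text{and}\quad0<|\eta|<4\kappa\qquad\text{where $\varphi_1\le1$.}
\end{equation}
On the other hand, $|\eta|>1$ where $\varphi_2\le1$. So at most one $\varphi_i$ is at most $1$ at any point, and near such a point $\varphi=\varphi_i$ is $C^2$. Where $\varphi_2\le1$, \eqref{c1} and \eqref{c2} give $\cL\varphi_2\le-1$ and $|\nabla\varphi_2|\le6C_0G$.

Suppose that $\varphi_1\le1$ and $\beta>0$. Then $\beta_r=G/\kappa+O(1)$ and $\cL\beta=4NG^2/\kappa+O(G)$. Using \eqref{c2}, \eqref{c3}, $\beta<2$ and $24N\kappa=1/(4C_0)$, we obtain
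\begin{align*}
\cL\big(\kappa^2\beta^3+(|\eta|-2\kappa)^2\big)
&\le C_0+\beta\Big(6\kappa^2|\cL\beta|-6\kappa^2|\nabla\beta|^2-\tfrac12|\nabla\eta|^2\Big)\\
&\le C_0+\beta\Big(\frac{G^2}{4C_0}+O(G)-\frac{G^2}{2C_0}\Big)\le C_0.
\end{align*}
If $\beta\le0$, the term $\beta_+^3$ contributes nothing, and the same bound follows from \eqref{c2}. Thus $\cL\varphi_1\le-1$ and $|\nabla\varphi_1|\le28C_0G/\vep$ wherever $\varphi_1\le1$.

\emph{Step 2: the differential inequality.} Note that $r/G^2\le S(r)/2$. If $\alpha_1\ge-r$ and $\alpha_2\le0$, then $Ns\le S(r)$, and therefore $S(z/m)\le(2+1/\vep)S(r)\le3S(r)/\vep$. By the choice of $m$, this yields
\begin{equation}\label{top}
G(r)\le mG(z/m)\quad\text{and}\quad z\ge3r/\vep\qquad\text{if $\alpha_1\ge-r$ and $\alpha_2\le0$.}
\end{equation}
Consider a zero of $\Psi$ on the graph. If $\alpha_2<-r$, then Lemma \ref{lem cut} applies with $\bar\mu=1/\vep$, by Step 1 and \eqref{top}. If $\alpha_2\ge-r$, then $S(r)\le2Ns$, and so $\beta\ge G^2S(r)/\kappa>2$. In this case $\varphi_1>1$ by \eqref{layer}, and Lemma \ref{lem cut} applies with $\bar\mu=1$. In both cases $\cL\Psi<0$.

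\emph{Step 3: the contact set.} On $Z$ we have $z<mr$ and $S(r)>N\tau$, and also $z\ge MR$. Hence $2R<r<3\cdot4^{1/\delta}k$. Since in addition $\varphi_2>0$ on $Z$, this set is compact.

Suppose that $Z$ contains a point with $t=0$. If $Y\ge2k$ there, then $z=b_k>mr$, a contradiction. If $Y\le2k$, then $r\le3k$, so that $\beta\le0$. Now $\varphi_1>0$ forces $|\eta|<\vep$ or $|\eta|>2\kappa$, and hence $\vartheta(\eta)=M$. As $b_k\ge u_0$ on $\{Y\le2k\}$, we get $z\ge u_0\ge MY\ge mr$, again a contradiction. By Lemma \ref{lem touch}, $\Psi<0$ on the graph.

\emph{Step 4: conclusion.} Let $\tau\le t\le t_0$, and consider the point of the graph over $(x_t,t)$. There $\eta=0$, so $\varphi>1$ and $\chi(\varphi)=1/2$. Since $S(r)=Vt$ and $s\le2t$, we have $\alpha_2\le-G^2S(r)/2<-\log4$. It follows from $\Psi<0$ that $\alpha_1>-\log4\ge-r$. By \eqref{top}, $z\ge3r/\vep\ge4m_0\xi(t)$.
\end{proof}

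\begin{proof}[Proof of Theorem \ref{thm2}]
Take $u_0$ as in \eqref{data}. Since $u_0\ge(\delta d)^{-1/\delta}$ near $\partial\Omega$ and $\delta<1$, we have $\vep'I(\vep')\to\infty$ as $\vep'\to0$. By Proposition \ref{prop domain}, every limit solution satisfies $\D_t=U_t$ for all $t\ge0$.

Let $u^-$ and $u^+$ be limit solutions obtained from the sequences $u_{k,k}$ and $u_{k,b_k}$, respectively. Propositions \ref{prop low} and \ref{prop high} give
\[
u^-(x_t,t)\le3m_0\xi(t)<4m_0\xi(t)\le u^+(x_t,t)\quad\text{for all $0<t\le t_0$.}
\]
Now fix $t\in(0,t_0]$ and a number $c$ between $3m_0\xi(t)$ and $4m_0\xi(t)$. By comparison, $|u_{k,b}-u_{k,b'}|\le|b-b'|$. For each large $k$, the intermediate value theorem therefore provides $b\in[k,b_k]$ with $u_{k,b}(x_t,t)=c$. Lemma \ref{lem limit} yields a limit solution that takes the value $c$ at $(x_t,t)$. Different values of $c$ give different solutions.
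\end{proof}

\section{Examples}

We illustrate the two theorems with some concrete initial values.

\begin{example}[Powers of the distance]
Let $\Omega$ be any bounded open set, and let $u_0=\operatorname{dist}(\cdot,\partial\Omega)^{-p}$ with $p\ge1$. Then (U1) and (U2) hold. By Theorem \ref{thm1}, the flow is unique and $\D_t=U_t$. Thus the level set flow of every bounded open set is the projection of a uniquely determined smooth flow in one higher dimension. This includes the union of two opposite open quadrants of a disc, whose boundary fattens immediately.
\end{example}

\begin{example}[Oscillating proper graphs]
Let $\Omega=\R^n$ and $u_0=(1+|x|^2)^2(2+\sin x_1^5)$. Then $|Du_0|\le C(1+|x|^2)^4\le Cu_0^2$, so the solution is unique. The curvature of the initial graph is not bounded from below, and hence this case is not covered by \cite{DS}.
\end{example}

\begin{example}[The disc]\label{ex disc}
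Let $\Omega$ be the unit disc in $\R^2$, and let $\theta$ be the polar angle. Here $\rho=1-\sqrt{|x|^2+2t}$, and near the circle \eqref{data} becomes
\[
u_0=MR+Y\vartheta(Y-\theta),\qquad Y=\big(\delta(1-|x|)\big)^{-1/\delta}.
\]
All the solutions in Theorem \ref{thm2} are defined on $\{|x|^2+2t<1\}$.

The level set flow of the graph nevertheless fattens at once. Indeed, let $\Phi$ solve \eqref{lse} in $\R^3$, starting from the truncated signed distance to the graph of $u_0$. By comparison, $\Phi$ is monotone in $z$. The graph of any solution is a properly embedded smooth flow, so its indicator function is a subsolution of \eqref{lse}. Comparing it with $(1-j|\Phi|)_+$ and letting $j\to\infty$, we see that this graph lies in $\{\Phi=0\}$. Hence $\{\Phi=0\}$ contains the region between the graphs of $u^-$ and $u^+$, which has interior points at every small positive time.
\end{example}

Our construction uses (A) to wind the ridge around the boundary, and we do not know whether nonuniqueness also occurs over balls in $\R^n$ with $n\ge3$. It would also be interesting to find a single condition on the initial value that covers both (U2) and slowly growing data such as $-\log\operatorname{dist}(\cdot,\partial\Omega)$.

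\begin{thebibliography}{99}

\bibitem{BBBL} G. Barles, S. Biton, M. Bourgoing and O. Ley, \emph{Uniqueness results for quasilinear parabolic equations through viscosity solutions' methods}, Calc. Var. Partial Differential Equations 18 (2003), 159--179.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{BCaL} S. Biton, P. Cardaliaguet and O. Ley, \emph{Nonfattening condition for the generalized evolution by mean curvature and applications}, Interfaces Free Bound. 10 (2008), 1--14.

\bibitem{BChL} S. Biton, E. Chasseigne and O. Ley, \emph{Uniqueness without growth condition for the mean curvature equation with radial initial data}, Comm. Partial Differential Equations 28 (2003), 1503--1526.

\bibitem{BBF} T. Bourni, N. Burns and M. Flook, \emph{Compact mean curvature flows from non-compact initial data}, arXiv:2610.12817.

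\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, J. Reine Angew. Math. 796 (2023); arXiv:2110.12026.

\bibitem{EH1} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{EH2} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{Gi} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{Il} T. Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. 41 (1992), 671--705.

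\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LS} B. S. Lambert and O. C. Schn\"urer, \emph{Instability of mean curvature flow in expander coordinates}, arXiv:2610.32819, Appendix E.

\bibitem{LZ} Q. Liu and E. Zhanpeisov, \emph{Liouville-type theorems for fully nonlinear elliptic and parabolic equations with boundary degeneracy}, arXiv preprint, June 2024.

\bibitem{Ma} W. Maurer, \emph{Shadows of graphical mean curvature flow}, Comm. Anal. Geom. 29 (2021).

\bibitem{Pe} L. T. Peachey, \emph{Non-uniqueness of curve shortening flow}, arXiv:2205.03442.

\bibitem{SS} M. S\'aez Trumper and O. C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. 97 (2014), 545--570; arXiv:1210.6007.

\bibitem{So} H. M. Soner, \emph{Optimal control with state-space constraint. I}, SIAM J. Control Optim. 24 (1986), 552--561.

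\end{thebibliography}

\end{document}
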